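# The optimal exponent gap for very weak solutions of double phase systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Very weak solutions of double phase systems of order $2m$ are known to self-improve when $q/p<1+\alpha/n$. We determine the optimal threshold for every $m$. For $m=1$ it is strictly larger whenever $p\ne n$, and we prove self-improvement up to it for general systems with lower order terms, without assuming boundedness. This also settles the borderline case $q/p=1+\alpha/n$ for $m=1$: self-improvement holds there if and only if $p\neq n$. For $m\ge2$ we show that the known threshold cannot be raised.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $1<p\le q<\infty$ and $\alpha>0$. Put $H(x,t)=t^p+a(x)t^q$, where $a\ge0$ is measurable and belongs to the class $\mathcal Z^\alpha$ of [BCDM]:
$$a(x)\le [a]_\alpha\big(a(y)+|x-y|^\alpha\big)\qquad(x,y\in\Omega).$$
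For elliptic systems of order $2m$ with growth $H(x,|D^mu|)$ we study the following property.

**(SI)** There is $\delta\in(0,1)$, depending only on the structural constants, such that every distributional solution with $H(\cdot,|D^mu|)^{\delta}\in L^1_{\rm loc}$ satisfies $H(\cdot,|D^mu|)^{1/\delta}\in L^1_{\rm loc}$.

### Known results

For $a\equiv0$, (SI) is due to Lewis [L] and Iwaniec–Sbordone [IS]. Baasandorj, Byun and Kim [BBK] treated double phase systems with $m=1$ and $q/p<1+\alpha/n$. The best result I know is Kaiho's [K, Theorem 1.1]. It gives (SI) for all $m$, with lower order terms, under the same strict inequality. Both papers exclude the borderline case.

For minimizers, which have finite energy, regularity is known when $q/p\le1+\alpha/n$, and under weaker conditions if the minimizer is assumed bounded or Hölder continuous [CM, BCM]. Hästö and Ok [HO] recently reached $n<p<q<p+\alpha\frac{p-1}{n-1}$ for scalar minimizers. The threshold for the scalar Lavrentiev phenomenon with Hölder coefficients is $p+\alpha\max\{1,\frac{p-1}{n-1}\}$ [BDS, BGS, HO].

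### New results

Define
$$q_*=\min\Big\{\,p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\ \ \frac{p\,(n-1+\alpha)}{(n-1-p)_+}\Big\},$$
where the second entry is $\infty$ if $p\ge n-1$. Then $q_*>p(1+\alpha/n)$ for all $p\ne n$, and the two numbers agree for $p=n$.

Consider $u\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^N)$ with
$$\int A(x,u,Du)\cdot D\varphi+A_0(x,u,Du)\cdot\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\mathbb R^N).\tag{1}$$
The Carathéodory fields are assumed to satisfy, with $\nu,L>0$,
$$\begin{aligned}
A(x,z,\xi)\cdot\xi&\ge\nu H(x,|\xi|)-F,\\
|A(x,z,\xi)|&\le L\big(|\xi|^{p-1}+a|\xi|^{q-1}+F^{1/p'}+a^{1/q}F^{1/q'}\big),\\
|A_0(x,z,\xi)|&\le V_p|\xi|^{p-1}+h_p+V_q\,a|\xi|^{q-1}+a^{1/q}h_q .
\end{aligned}\tag{2}$$
Set $1/p^\sharp=\max\{0,\frac1p-\frac1n\}$ and $1/q^\sharp=\max\{0,\frac1q-\frac1n,\frac1p-\frac1n-\frac{\alpha}{nq}\}$. The data are nonnegative, with $F\in L^\beta_{\rm loc}$, $V_r\in L^{s_r}_{\rm loc}$, $h_r\in L^{t_r}_{\rm loc}$ and
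$$\beta>1,\qquad \frac1{s_r}<\frac1r-\frac1{r^\sharp},\qquad\frac1{t_r}<1-\frac1{r^\sharp}\qquad(r=p,q).\tag{3}$$
If $q^\sharp\le q$, the condition on $V_q$ is replaced by $V_q=0$. For $q/p\le1+\alpha/n$, $q^\sharp$ is the usual Sobolev exponent, and (2)–(3) are the hypotheses of [K] for $m=1$.

**Theorem 1.** *Assume (2), (3) and $q<q_*$. Then (1) has property (SI), with $\delta$ depending only on $n,N,p,q,\alpha,[a]_\alpha,\nu,L,\beta,s_r,t_r$.*

For general systems with $q/p>1+\alpha/n$, this appears to be new even for solutions of finite energy.

**Theorem 2.** *Let either $m=1$ and $q>q_*$, or $m\ge2$ and $q>p(1+\alpha/n)$. For every $\varepsilon>0$ there are a bounded domain, a coefficient with $a^{1/\alpha}$ $1$-Lipschitz, a field $f\in L^\infty$, and a scalar finite energy solution of*
$$\int\big(|D^mu|^{p-2}+a|D^mu|^{q-2}\big)D^mu\cdot D^m\varphi=\int f\cdot D^m\varphi\qquad(\varphi\in C_c^\infty)\tag{4}$$
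*such that $D^mu\notin L^{p+\varepsilon}_{\rm loc}$. Since $[a]_\alpha\le2^\alpha$, (SI) fails.*

**Theorem 3.** *Let $p=n$, $q=n+\alpha$ and $a=(|x_n|-|x|/2)_+^\alpha$. There is a bounded, uniformly positive definite matrix field $\mathbb M$ such that*
$$\operatorname{div}\big((|Du|^{p-2}+a|Du|^{q-2})\,\mathbb M(x)Du\big)=0$$
*has a scalar solution near $0$ with $H(\cdot,|Du|)^\delta\in L^1$ for all $\delta<1$, but $Du\notin L^p_{\rm loc}$.*

Together with [K], these theorems identify the optimal threshold for every $m$. Equality at the threshold is decided here only for $m=1$, $p=n$.

**Method.** Beyond $q/p=1+\alpha/n$ the maximal operator need not be bounded on the energy space. We use a capped maximal function instead, and couple Lipschitz truncation with a second truncation at a polynomially related level. For $p\le n$ the second truncation cuts off large values of $u$, as in the density proof of [BGS]. For $p>n$ it flattens $u$ where energy concentrates. This is a vectorial, metric counterpart of the scalar flattening in [HO]. A Saint-Venant type argument on level sets replaces Gehring's lemma.

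## 2. Proof of Theorem 1

We write $\langle f\rangle_B$ for the mean of $f$ over $B$, $M$ for the centred maximal operator, and $Q_r=(-r,r)^n$. Large constants $C$ and small constants $c>0$, also used as exponents, depend only on the parameters listed in Theorem 1. Constants $K$ may also depend on $u$ and the coefficients, but never on the levels $\lambda,t,T$.

We impose finitely many lower bounds on $\delta$. Raising $\delta$ strengthens the hypothesis, so it does not affect constants fixed earlier.

### 2.1. Localization

The rescaling $u(x_0+Rx)/R$ with $R\le1$ preserves the structural constants. So we may assume $\overline{Q_5}\subset\Omega$ and prove the conclusion on $Q_1$. Note that $a$ is bounded on $Q_5$.

Put $b=A(x,u,Du)$ and $b_0=A_0(x,u,Du)$, and define $e$ and $\phi$ by
$$e=H(x,\phi)=H(x,1+|Du|)+F .$$
Then $\phi\ge1+|Du|$, $\phi^p\le e\le K\phi^q$ and $e^\delta\in L^1(Q_5)$. With $F_1=2F+1+a$, (2) gives
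$$|b|\le C\big(e^{1/p'}+a^{1/q}e^{1/q'}\big)\le Ce/\phi,\qquad ce\le b\cdot Du+F_1\le Ce.\tag{5}$$

The cut-off function must be adapted to $u$. The gain of one dimension from such a choice is an idea of Bella–Schäffner and Hirsch–Schäffner; see [HS].

**Lemma 1.** *There is a structural $\kappa_0\in(0,1)$ with the following property. If $\delta$ is close to $1$, there is a Lipschitz function $\eta$ with $1_{Q_1}\le\eta\le1_{Q_2}$ such that $\ell:=b\,D\eta+\eta b_0$ satisfies $|\ell|(1+|u|)\in L^{1+\kappa_0}$.*

*Proof.* Let $v=1+|u|$. On a $k$-dimensional cube $Q$ on which $v\in W^{1,1}$, we have
$$|v(x)-\langle v\rangle_Q|\le C\int_Q|x-y|^{1-k}|Dv(y)|\,dy.$$
As in [K, Lemma 3.1], we use $a(x)^{1/q}\le C(a(y)^{1/q}+|x-y|^{\alpha/q})$. We also have $|Dv|\le e^{1/p}$ and $a^{1/q}|Dv|\le e^{1/q}$. Young's convolution inequality then bounds $\|v\|_{L^{r_1}(Q)}+\|a^{1/q}v\|_{L^{r_2}(Q)}$ in terms of $\int_Q(v+e^\delta)$, provided that
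$$\frac1{r_1}>\max\Big\{0,\frac1p-\frac1k\Big\},\qquad\frac1{r_2}>\max\Big\{0,\frac1q-\frac1k,\frac1p-\frac1k-\frac\alpha{kq}\Big\}$$
and $\delta$ is close to $1$.

Take $k=n$. Since $|b_0|v\le(V_pe^{1/p'}+h_p)v+(V_qe^{1/q'}+h_q)a^{1/q}v$, Hölder's inequality and (3) give $|b_0|v\in L^{1+\kappa_0}(Q_2)$ for small $\kappa_0$.

Take $k=n-1$. Since $q(n-1-p)<p(n-1+\alpha)$, we may choose $r_1>p$ and $r_2>q$. By Fubini's theorem there is a set $J\subset(1,2)$ of positive measure such that, for $r\in J$, $v$ is in $W^{1,1}$ on each face of $\partial Q_r$ and $\int_{\partial Q_r}(v+e^\delta)\le K$. By (5), after decreasing $\kappa_0$, we get $\int_{\partial Q_r}(|b|v)^{1+\kappa_0}\le K$ for $r\in J$. Take $\eta(x)=|J\cap(|x|_\infty,\infty)|/|J|$. ∎

Now multiply $u$ by a function in $C_c^\infty(Q_5)$ that equals $1$ on $Q_4$, and redefine $\phi=1+|Du|$ outside $Q_4$. Then $u\in W^{1,p\delta}(\mathbb R^n)$ and $\phi-1\in L^{p\delta}(\mathbb R^n)$ have compact support.

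Since $q<q_*$, we can fix $\gamma>0$ with $\gamma(q-p)\le\alpha$, together with $s$ and $\kappa>0$, as follows.

- **Case I ($p\le n$):** $s=1$, $\gamma>1$, and $\kappa:=1-1/\gamma\le\kappa_0/4$.
- **Case II ($p>n$):** $n<s<p$ and $\kappa:=s-1-(n-1)/\gamma>0$.

Let $\bar s=(s+p)/2$ and assume $p\delta\ge\bar s$. For $\lambda\ge1$ put $\rho_\lambda=\lambda^{-1/\gamma}$. Since $\rho_\lambda^\alpha\lambda^q\le\lambda^p$,
$$H(z,\lambda)\le CH(x,\lambda)\qquad\text{if }|x-z|\le\rho_\lambda.\tag{6}$$

### 2.2. A capped maximal function

Define
$$g(x)=\sup_{0<r\le1}\min\big\{\langle\phi^{\bar s}\rangle_{B(x,r)}^{1/\bar s},\ r^{-\gamma}\big\}.$$
Then $g\ge1$, $g\ge\phi$ a.e., and $g=1$ outside a bounded set. Kolmogorov's inequality gives $g\in L^s_{\rm loc}$, so $|\{g>\lambda\}|\le K/\lambda$ for $\lambda\geq 1$. Moreover, $g(z)\le\lambda$ if and only if $\langle\phi^{\bar s}\rangle_{B(z,r)}\le\lambda^{\bar s}$ for all $r\le\rho_\lambda$.

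**Lemma 2.** *Let $g(z)\le\lambda$ and $\rho=\rho_\lambda$. For $x\in B(z,\rho)$ put*
$$\vartheta(x)=1-|x-z|/\rho,\qquad\Theta(x)=\max\{g(x)/\lambda,\ 1/\vartheta(x)\}.$$

(a) *$\langle g^s\rangle_{B(z,r)}\le C\lambda^s(1-r/\rho)^{-\gamma s}$ for $r<\rho$, and $\langle\Theta^c\rangle_{B(z,r)}\le C$ for $r\le\rho$.*

(b) *$\langle g^s\rangle_{B(x,r)}\le C\Theta(x)^C\lambda^s$ for $r\le\vartheta(x)\rho/2$.*

(c) *If $B$ is any ball of radius at most $\rho$, and $\langle g^s\rangle_B^{1/s}\le T\lambda$ with $T\ge1$, then $\langle g^s\rangle_B^{1/s}\le CT\inf_Bg$.*

*Proof.* (a) Let $x\in B(z,r)$, and consider a radius $r'$ in the definition of $g(x)$. If $r'\ge\vartheta(x)\rho$, the cap is at most $\lambda\vartheta(x)^{-\gamma}$. Otherwise $B(x,r')\subset B(z,|x-z|+r')\subset B(z,\rho)$. If in addition $r'\ge r$, the mean of $\phi^{\bar s}$ over $B(x,r')$ is at most $2^n\lambda^{\bar s}$. Hence
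$$g\le C\lambda\vartheta^{-\gamma}+M\big(\phi^{\bar s}1_{B(z,\min\{2r,\rho\})}\big)^{1/\bar s}\quad\text{on }B(z,r).$$
Both claims follow from Kolmogorov's inequality, since $s<\bar s$.

(b) If $r\le\frac12\Theta(x)^{-1/\gamma}\rho$, apply (a) at the point $x$ with level $\Theta(x)\lambda$. Otherwise use $B(x,r)\subset B(z,(1-\vartheta(x)/2)\rho)$ and apply (a) at $z$.

(c) This is clear if $\inf_Bg\ge4^{-\gamma}\lambda$. Otherwise choose $z'\in B$ with $g(z')\le\min\{2\inf_Bg,4^{-\gamma}\lambda\}$. Then $\rho_{g(z')}\ge4\rho$. Apply (a), with level $g(z')$, to the ball centred at $z'$ with twice the radius of $B$. ∎

### 2.3. The truncation

**Proposition 3.** *There is a measurable function $\Lambda\ge g$ such that the following hold for every $\lambda\ge1$.*

(i) *$|\{\Lambda>\lambda\}|\le K\lambda^{-c}$.*

(ii) *In the situation of Lemma 2,*
$$\Lambda(x)\le C\Theta(x)^C(\Lambda(z)+\lambda),\qquad\Lambda(z)\le C\Theta(x)^C(\Lambda(x)+\lambda).$$

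(iii) *There is a Lipschitz map $v_\lambda$, equal to $u$ a.e. on $\{\Lambda\le\lambda\}$, with*
$$|Dv_\lambda|\le Cg\,(\lambda/\Lambda)^c\ \text{ a.e. on }\{\Lambda>\lambda\},\qquad\int|\ell|\,|v_\lambda-u|\le K\lambda^{-c}.$$

*Proof.* We take $\Lambda=\max\{g,W^{1/\kappa}\}$ for a function $W$ constructed below. Write $\rho=\rho_\lambda$ and $k=\lambda^\kappa$. For a structural constant $C_1$, put
$$Z=\{g\le\lambda,\ W\le C_1k\},\qquad N_j=\{\operatorname{dist}(\cdot,Z)<j\rho/8\}.$$
We first establish three properties.

- **(W1)** $|\{W>k\}|\le K/k$.
- **(W2)** The inequalities in (ii) hold with $W,k$ in place of $\Lambda,\lambda$ (and the same $\Theta$).
- **(W3)** There is $w\in W^{1,1}_{\rm loc}$ with $w=u$ a.e. on $\{\Lambda\le\lambda\}$ and $|Dw|\le Cg1_{N_1}$.

**Step 1: Case I.** Here $k=\lambda\rho$. Where $g(x)<\infty$, Poincaré's inequality and telescoping show that $u(x):=\lim_{r\to0}\langle u\rangle_{B(x,r)}$ exists, and that
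$$|u(x)-\langle u\rangle_{B(x,r)}|\le Cr\sup_{r'\le r}\langle|Du|\rangle_{B(x,r')}.$$
Put $W=|u|$ at these points and $W=\infty$ elsewhere. Then (W1) is Chebyshev's inequality.

For (W2), compare $u(x)$ successively with $\langle u\rangle_{B(x,\vartheta\rho/2)}$, $\langle u\rangle_{B(z,\rho)}$ and $u(z)$, where $\vartheta=\vartheta(x)$. By Lemma 2(b) and Poincaré's inequality, the three differences are at most $C\Theta^Ck$, $C\vartheta^{-n}k$ and $Ck$.

For (W3), take $C_1=2$ and $w=\zeta\,T_k(u)$, where
$$T_k(y)=y\min\{1,(2-|y|/k)_+\},\qquad\zeta=(1-8\operatorname{dist}(\cdot,Z)/\rho)_+ .$$
The term $|T_k(u)||D\zeta|$ is at most $8\lambda$. It vanishes a.e. on $Z$ and on $\{|u|\ge2k\}$, hence a.e. on $\{g\le\lambda\}$. Thus $|Dw|\le Cg1_{N_1}$.

**Step 2: Case II.** Here $k=\rho^{n-1}\lambda^{s-1}$, and $u$ is continuous and bounded.

Let $\mathcal F$ be the set of continuous $f\in W^{1,s}_{\rm loc}(\mathbb R^n)$ with $|Df|\le g$ a.e. It contains the components of $u$. Define a metric by $d(x,y)=\sup_{f\in\mathcal F}(f(y)-f(x))$, with open balls $\mathcal B(x,\tau)$. Write $g_-(x,r)=\inf_{B(x,r)}g$. Morrey's inequality, and the function $g_-(x,r)\min\{|\cdot-x|,r\}\in\mathcal F$, give
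$$\operatorname{diam}_dB(x,r)\le Cr\langle g^s\rangle_{B(x,r)}^{1/s},\qquad\mathcal B\big(x,r\,g_-(x,r)\big)\subset B(x,r).\tag{7}$$
In particular $d(x,y)\ge|x-y|$, and $d$ induces the Euclidean topology.

We use the following lattice property. If a family of continuous functions satisfies $|Df|\le G\in L^s_{\rm loc}$, then so do its supremum and infimum, when finite. Indeed, equicontinuity reduces this to countable families, and weak compactness reduces it to finite ones. In particular $d(x,\cdot)\in\mathcal F$.

Let $\mu=g^s1_{\{g>1\}}dx$, a finite measure, and define the lower semicontinuous function
$$W(x)=C_*\sup_{\tau>0}\mu(\mathcal B(x,\tau))/\tau .$$
If $g>\lambda$ throughout $B=B(x,\rho/8)$, then (7) gives $W(x)\ge cC_*\rho^{n-1}\langle g^s\rangle_B^{1-1/s}\ge cC_*k$. So we can fix $C_*$ such that
$$W(x)\le40k\quad\Longrightarrow\quad B(x,\rho/8)\cap\{g\le\lambda\}\ne\emptyset.\tag{8}$$

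*Proof of (W1).* By the $5r$-covering lemma, $\{W>k\}$ is covered by $d$-balls whose radii sum to at most $K/k$. Each lies in the Euclidean ball with the same centre and radius.

*Proof of (W2).* We may assume $g(x)<\infty$. We claim that for all $y$ and all $r_0>0$,
$$W(x)\le\Big(1+\frac{d(x,y)}{r_0\,g_-(x,r_0)}\Big)W(y)+C\sup_{r\le r_0}\frac{r^{n-1}\langle g^s\rangle_{B(x,r)}}{g_-(x,r)}.\tag{9}$$
Put $r_j=2^{-j}r_0$ and $\tau_j=r_jg_-(x,r_j)$. Then $\tau_j\le2\tau_{j+1}$ and $\tau_j\to0$. For $\tau\ge\tau_0$, use $\mathcal B(x,\tau)\subset\mathcal B(y,\tau+d(x,y))$. For $\tau<\tau_0$, choose $j$ with $\tau_{j+1}\le\tau<\tau_j$. Then (7) gives $\mu(\mathcal B(x,\tau))/\tau\le2\mu(B(x,r_j))/\tau_j$. This proves (9).

Apply (9) to the pairs $(x,z)$ and $(z,x)$ with $r_0=\vartheta\rho/2$. Both $B(x,r_0)$ and $B(z,r_0)$ lie in $B'=B(z,(1-\vartheta/2)\rho)$. By (7) and Lemma 2(a),(c), we have $d(x,z)\le C\vartheta^{-\gamma}\rho\inf_{B'}g$. Hence the first factor in (9) is at most $C\vartheta^{-\gamma-1}$. By Lemma 2, the supremum in (9) is at most $C\Theta^Ck$ for the centre $x$, and at most $Ck$ for the centre $z$. This proves (W2), and also
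$$W(z)\le C(W(x)+k)\qquad\text{if }g(z)\le\lambda\text{ and }|x-z|\le\rho/2.\tag{10}$$
The proof of (10) does not require $g(x)<\infty$.

*Proof of (W3).* Let $U=\{W>40k\}$. By (8) and (10), $U^c\subset N_1$ if $C_1$ is large.

Fix $x$ with $W(x)\le k$; such points exist by (W1). Consider the $\sigma$-compact set $S_x=\{d(x,y):y\in U\}$. We claim that $|S_x\cap[0,\tau]|\le\tau/2$ for all $\tau>0$.

For $y\in U$ with $d(x,y)\le\tau$, choose $\tau_y$ with $C_*\mu(\mathcal B(y,\tau_y))>40k\tau_y$. Since $W(x)\le k$, we get $40\tau_y<\tau+\tau_y$, so these balls lie in $\mathcal B(x,2\tau)$. The $5r$-covering lemma gives a disjoint subfamily with
$$|S_x\cap[0,\tau]|\le\sum_i10\tau_{y_i}\le\frac{10\,C_*\mu(\mathcal B(x,2\tau))}{40k}\le\frac\tau2 .$$

Put $f_x(y)=\big|[0,d(x,y)]\setminus S_x\big|$. Then $f_x(x)=0$ and $2f_x\ge d(x,\cdot)$. The chain rule gives $|Df_x|\le g1_{U^c}$. Define, componentwise,
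$$w^i=\inf\{u^i(x)+2f_x:\ W(x)\le k\}.$$
Since $u^i\in\mathcal F$, we have $w^i\ge u^i$, with equality on $\{W\le k\}$. The lattice property gives $|Dw^i|\le2g1_{U^c}$. This proves (W3).

**Step 3: both cases.** (W1) and (W2) give (i) and (ii). It remains to prove (iii).

A ball of radius $\rho/8$ that meets $N_1$ lies in $B(z,\rho/2)$ for some $z\in Z$. By Lemma 2(a) and a covering, all means of $|Dw|$ over balls of radius at least $\rho/8$ are therefore at most $C\lambda$. Means over smaller balls are at most $C\lambda$ if the centre lies in $\{g\le\lambda\}$, and vanish if it lies outside $N_2$. Hence $M|Dw|\le C\lambda$ on $Y=\{g\le\lambda\}\cup N_2^c$.

By the standard pointwise inequality for Sobolev functions, $w$ is $C\lambda$-Lipschitz on $Y$ minus a null set. Let $v$ be a $C\lambda$-Lipschitz extension. Since $Dv=Dw$ a.e. on $Y$,
$$|Dv|\le C\min\{g,\lambda\}1_{N_2}.$$
On $N_2$, (ii) with $z\in Z$ gives $\Lambda\le C\lambda\max\{1,g/\lambda\}^C$. Thus $\min\{g,\lambda\}\le Cg(\lambda/\Lambda)^c$ there.

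Let $v_\lambda$ be $v$ composed with the nearest point projection onto the closed ball about $0$ of radius $k$ (Case I) or $\|u\|_\infty$ (Case II). This preserves the gradient bound and the equality with $u$ on $\{\Lambda\le\lambda\}$.

In Case II, $|v_\lambda-u|\le K1_{\{\Lambda>\lambda\}}$. In Case I, $|v_\lambda|\le|u|$ a.e. on $\{g\le\lambda\}$, so
$$|v_\lambda-u|\le2|u|1_{\{\Lambda>\lambda\}}+\lambda^\kappa1_{\{g>\lambda\}}.$$
The integral estimate now follows from Lemma 1, Hölder's inequality and (i). For the last term we use $\lambda^\kappa\int_{\{g>\lambda\}}|\ell|\le K\lambda^{\kappa-\kappa_0/2}$ and $\kappa\le\kappa_0/4$. ∎

### 2.4. A weighted maximal inequality

For $t\ge1$ put $\omega_t=\min\{t/\Lambda,\Lambda/t\}^\sigma$. Here $\sigma>0$ is a small structural constant, not exceeding $1/\gamma$ or the exponent $c$ in Proposition 3(iii).

**Lemma 4.** *If $\sigma$ is small and $\delta\ge1-\sigma/(2q)$, then*
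$$\int\eta\,H(x,g)\,\omega_t\le C\int\eta\,e\,\omega_t+Kt^{-c}.$$

*Proof.* Let $\tilde\omega=(\eta+\operatorname{Lip}(\eta)g^{-\sigma})\,\omega_t$. Fix $z\in Q_2$ with $\Lambda(z)<\infty$, and put $\lambda=g(z)$. By the definition of $g$ and continuity in the radius, some ball $B=B(z,r)$ with $r\le\rho_\lambda$ satisfies $\langle\phi^{\bar s}\rangle_B\ge(\lambda/2)^{\bar s}$. With $E=B\cap\{\phi\ge\lambda/4\}$, it follows that $\langle1_E(\phi/\lambda)^{\bar s}\rangle_B\ge c$.

For a.e. $x\in E$, both $\Lambda(x)$ and $\Lambda(z)$ are at least $\lambda/4$. By Proposition 3(ii), their ratio and its inverse are at most $C\Theta(x)^C$. Also $\eta(z)\le\eta(x)+\operatorname{Lip}(\eta)\lambda^{-\sigma}$ and $g(x)\le\Theta(x)\lambda$. Together with (6), this gives
$$\tilde\omega(z)\le C\Theta(x)^{C\sigma}\tilde\omega(x),\qquad(\phi(x)/\lambda)^pH(z,\lambda)\le Ce(x),$$
with $C$ independent of $\sigma$.

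Let $\theta=\bar s/p$ and $\theta_1=(1+\theta)/2$. For small $\sigma$, Hölder's inequality and Lemma 2(a) yield
$$\big(H(z,g(z))\,\tilde\omega(z)\big)^\theta\le C\big\langle(e\tilde\omega)^\theta\Theta^{C\sigma}\big\rangle_B\le C\big\langle(e\tilde\omega)^{\theta_1}\big\rangle_B^{\theta/\theta_1}.$$
Since $B\subset Q_3$ and $M$ is bounded on $L^{1/\theta_1}$, we obtain
$$\int\eta H(x,g)\omega_t\le C\int_{Q_3}e\tilde\omega\le C\int\eta e\,\omega_t+K\int_{Q_3}e^{1-\sigma/q}\omega_t .$$
Here $e^{1-\sigma/q}\in L^{1+\sigma/(2q)}(Q_3)$ and $\omega_t\le t^{-\sigma/2}+1_{\{\Lambda>\sqrt t\}}$. By Proposition 3(i), the last term is at most $Kt^{-c}$. ∎

### 2.5. Conclusion

For $\delta$ close to $1$, $b$ and $b_0$ are locally integrable, so we may test (1) with $\eta v_t$:
$$\int_{\{\Lambda\le t\}}\eta\,b\cdot Du+\int\ell\cdot v_t=-\int_{\{\Lambda>t\}}\eta\,b\cdot Dv_t .$$
By (5), $|b|\le CH(x,\phi)/\phi\le CH(x,g)/g$. Hence $|b||Dv_t|\le CH(x,g)\omega_t$ on $\{\Lambda>t\}$.

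Put $P=\eta(b\cdot Du+F_1)$, which is comparable to $\eta e$, and let $I=\int\eta F_1-\int\ell\cdot u$. Since $\beta>1$, we have $\int_{\{\Lambda>t\}}\eta F_1\le Kt^{-c}$. Proposition 3(iii) and Lemma 4 now give
$$\Big|\int_{\{\Lambda\le t\}}P-I\Big|\le C_0\int P\omega_t+Kt^{-c_0}\qquad(t\ge1),\tag{11}$$
with structural constants $C_0\ge1$ and $c_0>0$.

Fix $\varepsilon=\min\{\sigma/(8C_0),c_0/2\}$ and require $\delta\ge(1+\varepsilon/q)^{-1}$. Then
$$\int P\Lambda^{-\varepsilon}\le K\int_{Q_2}e^{1-\varepsilon/q}<\infty.$$

*Finite energy.* Multiply (11) by $\varepsilon T^\varepsilon t^{-1-\varepsilon}$ and integrate over $t>T$. We have
$$\varepsilon T^\varepsilon\int_T^\infty t^{-1-\varepsilon}\omega_t\,dt\le\frac{4\varepsilon}\sigma\min\{1,(T/\Lambda)^\varepsilon\}.$$
So the finite quantity $X_T=\int P\min\{1,(T/\Lambda)^\varepsilon\}$ satisfies $X_T\le\frac12X_T+K$. Letting $T\to\infty$ gives $P\in L^1$.

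*Higher integrability.* Letting $t\to\infty$ in (11) now shows that $I=\int P$. Thus the left side of (11) equals $\int_{\{\Lambda>t\}}P$. Multiply (11) by $\varepsilon t^{\varepsilon-1}$ and integrate over $1<t<T$. Since $\varepsilon\int_1^Tt^{\varepsilon-1}\omega_t\,dt\le\frac{4\varepsilon}\sigma\min\{\Lambda,T\}^\varepsilon$, we get
$$\int P\big(\min\{\Lambda,T\}^\varepsilon-1\big)\le\frac12\int P\min\{\Lambda,T\}^\varepsilon+K .$$
Hence $P\Lambda^\varepsilon\in L^1$. As $e\le K\Lambda^q$, it follows that $e^{1+\varepsilon/q}\in L^1(Q_1)$. Since $1/\delta\le1+\varepsilon/q$, Theorem 1 is proved. ∎

If $\beta=1$, then (11) holds with $K$ in place of $Kt^{-c_0}$, and the finite energy step still applies. So the case $m=1$ of [K, Corollary 1.1] also extends to $q<q_*$.

## 3. Proof of Theorem 2

From now on, constants may depend on all fixed choices. We write $x=(x',x_n)$ and $D^mu=(\partial^\sigma u)_{|\sigma|=m}$. The distribution $\operatorname{Div}b$ is $\varphi\mapsto\int b\cdot D^m\varphi$. Let $\psi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

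The following is a variant of Zhikov's method of separating fields; see [BDS].

**Lemma 5.** *Let $\Omega$ be a ball, let $a\ge0$ be bounded, and let $p_0>p$. Suppose that $u_0\in W_0^{m,p}(\Omega)$ has finite energy. Suppose that $b$ lies in $L^r$ for all $r<p_0'$, is bounded near $\partial\Omega$, and satisfies*
$$\operatorname{Div}b=0,\qquad\int_{\{b\neq0\}} a^{1-q'}|b|^{q'}<\infty,\qquad\int b\cdot D^mu_0\ne0 .$$
*Then, for some $f\in L^\infty$, (4) has a finite energy solution that lies in no $W^{m,r}_{\rm loc}$ with $r>p_0$.*

*Proof.* Let $\mathcal E(v)=\int\frac1p|D^mv|^p+\frac aq|D^mv|^q$. Replacing $u_0$ by a small multiple of suitable sign, we may assume $\mathcal E(u_0)-\int b\cdot D^mu_0=-3c<0$.

Put $f=b1_{\{|b|\le T\}}$ and $J(v)=\mathcal E(v)-\int f\cdot D^mv$. For large $T$ we have $J(u_0)<-2c$ and $\int_{\{|b|>T\}}a^{1-q'}|b|^{q'}<c$. The minimizer $u$ of $J$ on $W_0^{m,p}$ has finite energy and solves (4).

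Suppose $u\in W^{m,r}_{\rm loc}$ with $r>p_0$. Split $u$ with a cut-off function into a compactly supported part and a part supported where $b$ is bounded. Approximating each part by test functions gives $\int b\cdot D^mu=0$. By Young's inequality,
$$J(u)=\mathcal E(u)+\int(b-f)\cdot D^mu\ge-c,$$
a contradiction. ∎

These hypotheses are unaffected if $a$ is multiplied by a positive constant. It therefore suffices to make $a^{1/\alpha}$ Lipschitz. Below, $p_0\in(p,p+\varepsilon)$ is close to $p$, and $\Omega$ is a large ball except in §3.2.

### 3.1. The case $m=1$, $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$

The two geometries here are those of [BDS]. Let $\mathcal C$ be a self-similar Cantor set of dimension $D$, with its Ahlfors regular probability measure $\mathfrak m$. Put $\varrho=\operatorname{dist}(\cdot,\mathcal C)$, so that $\varrho^{-r}\in L^1_{\rm loc}$ for $r<n-D$.

We take $u_0=\xi U$, where $\xi\in C_c^\infty(\Omega)$ equals $1$ on a large ball. In both cases $U$ is bounded, locally Lipschitz off the $\mathcal H^{n-1}$-null set $\mathcal C$, and locally constant on $\{a>0\}$. The field $b$ is a superposition of tangent fields of curves without endpoints, so it is divergence free. Where $b\neq0$ we have $a\approx\varrho^\alpha$.

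*If $p<n$,* take $\mathcal C\subset\{x_n=0\}$ with $D=n-p_0$, and let $\Delta=\operatorname{dist}(x',\mathcal C)$. Put
$$a=(|x_n|-\Delta)_+^\alpha,\quad U=\frac{x_n}{\max\{|x_n|,\Delta\}},\quad b=|x_n|^{1-n}\int_{|x'-y|<|x_n|/2}\Big(\frac{x'-y}{x_n},1\Big)d\mathfrak m(y).$$
The curves are the lines $t\mapsto(y+tz,t)$ with $y\in\mathcal C$ and $|z|<\frac12$. We have $|DU|\le C/\varrho\in L^p$ and $|b|\le C\varrho^{1-p_0}$. The integral $\int a^{1-q'}|b|^{q'}$ is finite because $q>p_0+\alpha$. Along each line $U$ jumps from $-1$ to $1$, so $\int b\cdot Du_0=-2|\{|z|<\frac12\}|\ne0$.

*If $p\ge n$,* take $\mathcal C$ on the $x_n$-axis with $D=\frac{p_0-n}{p_0-1}$, so that $n-D=(n-1)p_0'=(1-D)p_0$. With $\Delta=\operatorname{dist}(x_n,\mathcal C)$, put
$$a=(\Delta-|x'|)_+^\alpha,\quad U=\int\psi\Big(\frac{x_n-y}{|x'|}\Big)d\mathfrak m(y),\quad b=\Delta^{1-n}1_{\{|x'|<\Delta/2\}}\Big(\frac{\Delta'x'}\Delta,1\Big).$$
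The curves are $t\mapsto(\Delta(t)z,t)$ with $|z|<\frac12$. We have $|DU|\le C\varrho^{D-1}\in L^p$ and $|b|\le C\varrho^{1-n}$. The integral $\int a^{1-q'}|b|^{q'}$ is finite because $\frac{n-1+\alpha}{q-1}<\frac{n-1}{p_0-1}$. Along each curve $U$ is the Cantor function, so $\int b\cdot Du_0=-|\{|z|<\frac12\}|\ne0$.

In both cases $b\in L^r$ for $r<p_0'$, and Lemma 5 applies.

### 3.2. The case $m=1$, $q(n-1-p)>p(n-1+\alpha)$

As in the classical examples of Giaquinta and Marcellini, the singularity lies on a line. Let $\Omega=\{|x'|<1\}\times(-1,1)$. For $j\ge1$, let $B_j\subset\mathbb R^{n-1}$ be the ball with centre $2^{-j}e_1$ and radius $r_j=2^{-j-3}$. The concentric doubles of these balls are disjoint. Put
$$a=\operatorname{dist}\Big(x',\mathbb R^{n-1}\setminus\bigcup_j B_j\Big)^\alpha,\qquad k_j=j^{-2/p}r_j^{1-(n-1)/p},\qquad u_0=\sum_jk_j\xi_j(x').$$
Here $\xi_j=1$ on $B_j$, $\xi_j$ is supported in the double of $B_j$, and $|D\xi_j|\le C/r_j$. Then $\mathcal E(u_0)\le C\sum j^{-2}$. The minimizer $u$ of $\mathcal E$ on $u_0+W_0^{1,p}$ solves (4) with $f=0$.

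Let $\hat B_j$ be the concentric half of $B_j$. On $\hat B_j\times(-1,1)$ we have $a\ge cr_j^\alpha$, and $u$ has trace $k_j$ on the bottom of this tube. Integrating in $x_n$ and using Hölder's inequality gives
$$\langle|u-k_j|\rangle_{\hat B_j\times(-1/2,1/2)}\le Cr_j^{-(n-1+\alpha)/q}=o(k_j).$$
Suppose $u\in W^{1,r}_{\rm loc}$ with $p<r<n-1$. The Sobolev inequality on horizontal slices bounds the mean of $|u|$ over the same set by $Cr_j^{1-(n-1)/r}=o(k_j)$. This is a contradiction.

### 3.3. The case $m\ge2$, $q>p(1+\alpha/n)$

We build a self-similar chain of levers, in the spirit of the mechanisms used in high-contrast elasticity. The function $u_0$ is a polynomial on each lever, and $b$ nearly vanishes at the hinges.

Choose $p_0$ with $\tau:=m-n/p_0\notin\mathbb Z$, and $\mu>0$, such that
$$(1+\mu)\alpha<n(q/p_0-1),\qquad\gamma:=n/p_0+\mu(m-1)<n/p.\tag{12}$$
Choose $1=y_0<\dots<y_m=2$ such that, for $P(t)=\prod_{0<i<m}(t-y_i)$, the ratio $\theta=P(1)/P(2)$ has modulus $2^{-\tau}$. This is possible by continuity, because $m\ge2$.

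Divided differences give nonzero numbers $c_0,\dots,c_m$ with $\sum c_iQ(y_i)=0$ for every polynomial $Q$ of degree $<m$. Taking $Q=P$ shows that $c_m=-\theta c_0$.

**Geometry.** For small $h$ and $0\le i<m$, let $C_i=\{|x-y_ie_1|_\infty<h\}$. Its *crease* $C_i\cap\{x_1=y_i\}$ divides it into the open halves $C_i^\pm=C_i\cap\{\pm(x_1-y_i)>0\}$. All dilations below are about the origin.

Join $C_0^+,\dots,C_{m-1}^+$ and $2C_0^-$ by thin tubes in $\{1<x_1<2,\ x_2>0\}$ to form a bounded connected open set $R$. Join all the sets $2^{-j}C_i^-$, $0<i<m$, $j\in\mathbb Z$, by thin tubes in $\{x_2<0\}$ to form a connected open set $G=2G$. The tubes keep away from the creases, and the sets $G$ and $2^{-j}R$ are pairwise disjoint. Let $O$ be the union of these sets and of all the cubes $2^{-j}C_i$.

**The field $b$.** We use the following fact. A test function on a connected open set whose moments of order $<m$ vanish is $\operatorname{Div}$ of a test field on that set. For $m=1$ this is classical. The general case follows by induction, since the components obtained at order $m-1$ have mean zero.

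Let $\beta_i$ be the field whose only nonzero component, the one paired with $\partial_1^m$, is
$$\frac{(y_i-x_1)^{m-1}}{(m-1)!}\,\chi_1(x_1-y_i)\,\chi(x_2,\dots,x_n).$$
Here $\chi_1\in C_c^\infty(-h,h)$ equals $1$ on $[-h/2,h/2]$, and $\chi\in C_c^\infty((-h,h)^{n-1})$ satisfies $\int\chi Q=Q(0)$ whenever $\deg Q<m$.

Suppose $\varphi$ is smooth in $C_i$ and equals polynomials $Q^\pm$ of degree $<m$ where $\pm(x_1-y_i)\ge h/2$. Taylor's formula in $x_1$ gives
$$\int\beta_i\cdot D^m\varphi=(Q^+-Q^-)(y_ie_1).\tag{13}$$
Also $\operatorname{Div}\beta_i$ vanishes for $|x_1-y_i|<h/2$. Hence $\operatorname{Div}\beta_i=f_i^++f_i^-$, where $f_i^\pm\in C_c^\infty(C_i^\pm)$ and $\int f_i^\pm Q=\pm Q(y_ie_1)$ for $\deg Q<m$.

Define $Sf=\theta^{-1}2^nf(2\,\cdot)$ on scalars and $Sb=\theta^{-1}2^{n-m}b(2\,\cdot)$ on fields. Then $S$ commutes with $\operatorname{Div}$, and it multiplies moments of order $k$ by $\theta^{-1}2^{-k}\ne1$.

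The function $f_R=\sum_{i<m}c_if_i^++c_0S^{-1}f_0^-\in C_c^\infty(R)$ has vanishing moments of order $<m$, because $c_m=-\theta c_0$. Let $f_G=\sum_{0<i<m}c_if_i^-$, and choose $\tilde f\in C_c^\infty(G)$ such that $f_G-\tilde f+S\tilde f$ also has vanishing moments of order $<m$. Take test fields $b_R$ on $R$ and $b_G$ on $G$ with
$$\operatorname{Div}b_R=f_R,\qquad\operatorname{Div}b_G=f_G-\tilde f+S\tilde f,$$
and set
$$b=\sum_{j\in\mathbb Z}S^j\Big(\sum_{i<m}c_i\beta_i-b_R-b_G\Big).$$

Away from $0$ the sum is locally finite, and its $\operatorname{Div}$ telescopes to zero. Since $Sb=b$, we have $|b|\le C|x|^{-n/p_0'}$. Thus $\operatorname{Div}b$ is an $S$-invariant combination of derivatives of the Dirac mass at $0$. It vanishes because $\theta^{-1}2^{-k}\ne1$ for all $k$.

**The function $u_0$.** Let $U=\theta^jP(2^jx_1)$ on $2^{-j}R$ for $j\ge1$. Let $U=0$ on $G$ and on $2^{-j}R$ for $j\le0$. The polynomials $Q^\pm$ on the two sides of a crease agree on it, except for the crease at $x_1=1$.

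In each cube $2^{-j}C_i$ with $j\ge0$, replace $U$ by
$$Q^-+(Q^+-Q^-)\,\psi\big((x_1-2^{-j}y_i)/w_j\big),\qquad w_j=c\,2^{-j(1+\mu)}.$$
Let $\mathcal L$ be the union of the layers $2^{-j}C_i\cap\{|x_1-2^{-j}y_i|\le2w_j\}$, $j\ge0$. For small $c$, these layers keep away from the tubes and from the supports of all $S^jb_R$ and $S^jb_G$. Then $U$ is smooth on $O$, and $\int_{\mathcal L}|x|^{-n}\le C\sum_j2^{-j\mu}<\infty$.

Let $\Sigma=\operatorname{supp}b$ and $d_2=(c'|x|-\operatorname{dist}(x,\Sigma))_+$. For small $c'$ there is $\zeta\in C^\infty(\mathbb R^n\setminus\{0\})$, supported in $O$, with $\zeta(2x)=\zeta(x)$ and $\zeta=1$ on $\{d_2>0\}$.

Put $u_0=\zeta U$. It has bounded support. Since $Q^+-Q^-$ vanishes on all creases but one, $|D^ku_0|\le C|x|^{m-k-\gamma}$ for $k\le m$. By (12), $u_0\in W_0^{m,p}(\Omega)$.

**The coefficient.** Let $\alpha_1=q\gamma-n>\alpha$ and $d_1=\operatorname{dist}(\cdot,\operatorname{supp}D^mu_0)$. Put $a=(d_1+d_2^{\alpha_1/\alpha})^\alpha$, so that $a^{1/\alpha}$ is Lipschitz on $\Omega$. There are three estimates to check.

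- The function $a|D^mu_0|^q$ vanishes outside $\mathcal L$. On $\mathcal L$ it is at most $C|x|^{\alpha_1-q\gamma}=C|x|^{-n}$.
- On $\Sigma\cap\mathcal L$ we have $a\ge c|x|^{\alpha_1}$. Since $\beta_i$ vanishes to order $m-1$ on its crease, $|b|\le C|x|^{\gamma-n}$ there. Hence $a^{1-q'}|b|^{q'}\le C|x|^{-n}$.
- On $\Omega\cap\Sigma\setminus\mathcal L$ we have $d_1\ge c|x|^{1+\mu}$. Hence $a^{-1/q}|b|\le C|x|^{-(1+\mu)\alpha/q-n/p_0'}$, which is in $L^{q'}(\Omega)$ by (12).

Thus both energies in Lemma 5 are finite, and $b\cdot D^mu_0\in L^1$. Only the fields $S^j\beta_i$ contribute to its integral. By (13) and scaling, only the crease at $x_1=1$ gives a nonzero term, so
$$\int b\cdot D^mu_0=-c_0P(1)\ne0.$$
Lemma 5 completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

Use $\tau=\log(1/|x|)>1$ and the latitude $\theta$, defined by $x_n=|x|\sin\theta$. Let $e_\tau=-x/|x|$ and $e_\theta$ be the corresponding unit vectors. Then $a=|x|^\alpha a_0(\theta)$ with $a_0=(|\sin\theta|-\frac12)_+^\alpha$, and
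$$H(x,t/|x|)=|x|^{-n}\,t\,h(\theta,t),\qquad h(\theta,t):=t^{n-1}+a_0(\theta)t^{q-1}.$$
Let $k=n(q-1)/\alpha$, so that $(k-1)/(n-1)=q/\alpha$. For $0\le\theta<\pi/2$ put
$$\Psi(\theta)=\cos^{2-n}\theta\int_\theta^{\pi/2}a_0(t)\cos^{n-2}t\,dt,\qquad B_1=\tau^ka_0(\theta),\qquad B_2=k\tau^{k-1}\Psi(\theta).$$
Define $U(\tau,\theta)$ by $U(\tau,0)=0$, $U_\theta\geq 0$ and $h(\theta,U_\theta)=B_2$. Extend $U$ and $B_1$ oddly in $\theta$, and $B_2$ evenly. Set
$$u=U(\tau,\theta),\qquad b=|x|^{1-n}(B_1e_\tau+B_2e_\theta).$$

**The field $b$ is divergence free.** Since $\Psi(\theta)=O(\pi/2-\theta)$, $b$ is continuous away from $0$. There,
$$|x|^n\operatorname{div}b=\partial_\tau B_1+\cos^{2-n}\theta\;\partial_\theta(\cos^{n-2}\theta\,B_2)=0.$$
Since $B_1$ is odd, $\int_{|x|=r}\varphi\,b\cdot e_\tau=O(r\log^k(1/r))\to0$ for every test function $\varphi$. So $\operatorname{div}b=0$ across the origin.

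**Ellipticity.** Differentiating $h(\theta,U_\theta)=B_2$ in $\tau$, and using $n-1\le th_t/h\le q-1$, gives $U_\tau\approx U/\tau$ for $\theta\ge0$. Moreover $U_\theta\le C\tau^{q/\alpha}$, with comparability for $\theta\le\pi/6$. Hence $U_\tau\le C\tau^{n/\alpha}$, with comparability for $\theta\ge\pi/6$. Consequently $B_1\approx a_0U_\tau^{q-1}$, and
$$B_1U_\tau+B_2U_\theta\approx a_0U_\tau^q+U_\theta h(\theta,U_\theta).$$

The right side also controls $U_\tau^n$. This is clear if $\theta\ge\pi/3$ or if $a_0U_\tau^{q-n}\ge1$. In the remaining case $\Psi\approx1$, so
$$h(\theta,U_\tau)\le2U_\tau^{n-1}\le C\tau^{k-1}\le Ch(\theta,U_\theta),$$
which gives $U_\tau\le CU_\theta$.

We conclude that $b\cdot Du\ge cH(x,|Du|)$ and $|b||Du|\le CH(x,|Du|)$. Put $v=Du/|Du|$ and $w=b\,|Du|/H(x,|Du|)$. The matrix
$$\mathbb M=(w\cdot v)\,\mathrm{Id}+w\otimes v-v\otimes w$$
is bounded and uniformly positive definite, and $\mathbb Mv=w$. Thus $u$ solves the stated equation.

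**Integrability.** We have $|u|\le C\tau^{C}$ and $H(x,|Du|)\le C|x|^{-n}\tau^{C}$. Hence $u\in W^{1,1}$ and $H(\cdot,|Du|)^\delta\in L^1$ for all $\delta<1$. On the other hand, $|Du|\ge c/|x|$ for $|\theta|<\pi/6$, so $Du\notin L^n$ near $0$. ∎
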